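\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of positive lower density for prime divisors of generic linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\"arviniemi proved, under the generalized Riemann hypothesis, that the prime divisors of a non-degenerate integer linear recurrence of order $d \ge 3$ with Galois group $S_d$ have lower density at least $1/(d-1)$. We give a simpler proof. The part of the original argument that rests on the solution of Pisot's $d$th root conjecture is replaced by one short lemma, proved with Eisenstein's criterion and the Chebotarev density theorem. The same method improves the bound to $\frac1d\left(1 + \frac12 + \ldots + \frac1{d-1}\right)$.
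\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A prime is called a prime divisor of an integer sequence if it divides one of the terms. We study the prime divisors of sequences $a_1, a_2, \ldots$ of integers, not all zero, which satisfy
$$a_{n+d} + c_{d-1}a_{n+d-1} + \ldots + c_0a_n = 0$$
with $c_i \in \Z$ and $d$ minimal. The characteristic polynomial $P = x^d + c_{d-1}x^{d-1} + \ldots + c_0$ is \emph{non-degenerate} if no quotient of two distinct roots of $P$ is a root of unity.

P\'olya \cite{polya} showed that, apart from degenerate cases, there are infinitely many prime divisors. Their density is tied to Artin's conjecture on primitive roots, which Hooley \cite{hooley} proved under the generalized Riemann hypothesis (GRH). For $d = 2$ Hooley's method leads to positive density results, see for example \cite{stephens} and \cite{moree-stevenhagen}. For $d \ge 3$ Roskam \cite{roskam} obtained a positive lower density from a conjectural extension of Artin's conjecture. J\"arviniemi \cite{jarviniemi} then showed that GRH is enough.

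\begin{theorem}[J\"arviniemi]
\label{thm:main}
Assume GRH. Let $(a_n)$ be a linear recurrence of integers whose characteristic polynomial $P$ has degree $d \ge 3$, is non-degenerate and has Galois group $S_d$. Then the primes dividing some non-zero term of $(a_n)$ have lower density at least $1/(d-1)$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. As in \cite{jarviniemi}, it follows from a more precise statement. Here and below, ``almost all'' means ``all outside a set of density zero''.

\begin{theorem}
\label{thm:general}
Assume GRH. Let $(a_n)$ be a linear recurrence of integers whose characteristic polynomial $P$ has degree $d \ge 3$ and is irreducible and non-degenerate. Suppose that some element of the Galois group of $P$ has cycle type $(1, d-1)$, and let $S$ be the set of primes modulo which the irreducible factors of $P$ have degrees $1$ and $d-1$. Then almost all $p \in S$ divide a non-zero term of $(a_n)$.
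\end{theorem}

This contains \cite[Theorem 1.2]{jarviniemi}, whose hypothesis of multiplicative independence implies non-degeneracy.

We keep the opening of J\"arviniemi's proof, which reduces the problem to finding $h$th power residues in an auxiliary sequence $(b_n)$, and his idea of finding them through independent Kummer extensions. Most of the work in \cite{jarviniemi} lies in constructing these extensions. There one passes to the norms of the $b_n$, applies Zannier's solution of Pisot's $d$th root conjecture \cite{zannier} and Ritt's theory of exponential polynomials, shows in two separate cases that a Laurent polynomial is not a perfect power, and runs a descent on the valuations of the terms. All of these steps are replaced here by Lemma \ref{lem:key}, whose proof takes about half a page.

In that proof we pass from roots of unity to integer exponents by Kummer theory and the Chebotarev density theorem. This device is due to Zannier \cite{zannier, zannierHIT}, and the statement of Lemma \ref{lem:key} is a special case of \cite[Theorem 1]{zannierHIT}. The hard step in those papers is to find suitable roots of unity, which is done with the Lang--Weil theorem in \cite{zannier} and with the cyclotomic Hilbert irreducibility theorem of \cite{dvornicich-zannier} in \cite{zannierHIT}. Our observation is that in the present problem one can write down a root of unity at which Eisenstein's criterion applies. No result of these papers or of \cite{jarviniemi} is used below. Beyond textbook number theory we need only the effective Chebotarev theorem and the usual discriminant bound that goes with it.

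By GRH we mean the Riemann hypothesis for the Dedekind zeta functions of all number fields. It enters only in Lemma \ref{lem:index}. (Proofs of it have been announced in recent preprints, see \cite{liu} and the references there. We do not rely on them.)

Section \ref{sec:overview} sketches the proof in an example, and Sections \ref{sec:order}--\ref{sec:conclude} give the details. In Section \ref{sec:discussion} we show that the same lemmas improve the constant $1/(d-1)$ for every $d \ge 4$.

\section{Outline of the method}
\label{sec:overview}

Let $\alpha_1, \alpha_2, \alpha_3$ be the roots of $P = x^3 - x^2 - x - 1$ and let $a_n = \alpha_1^n + \alpha_2^n + \alpha_3^n$. With $\theta_i = \alpha_i/\alpha_3$, the congruence $a_n \equiv 0$ becomes
$$b_n := -\theta_1^n - \theta_2^n \equiv 1.$$
Suppose that $P$ has exactly one root in $\F_p$, the reduction of $\alpha_3$. Then $\theta_1$ and $\theta_2$ reduce to conjugate elements of $\F_{p^2}$ of norm $\beta = \theta_1\theta_2$, so adding $p+1$ to $n$ multiplies $b_n$ by $\beta$. It is thus enough that some $b_n$ lies in the subgroup of $\F_p^\times$ generated by $\beta$. Under GRH, for a suitable fixed $h$, this subgroup contains all non-zero $h$th powers for all but a small proportion of the primes. So we want some $b_n$ to be an $h$th power residue. Up to this point we have followed \cite{jarviniemi}.

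We show that over any given number field $L$ containing the roots, some polynomial $X^h - b_n$ is irreducible. Adjoining a root of it to $L$ and repeating, we get as many independent chances of an $h$th power residue as we like.

To find such an $n$, take a large prime $\ell$ and a primitive $\ell$th root of unity $\zeta_\ell$. If we replace $(\theta_1^n, \theta_2^n)$ by $(-\zeta_\ell, 1)$, then $b_n$ turns into $\zeta_\ell - 1$, and $X^h - (\zeta_\ell - 1)$ is an Eisenstein polynomial over $L(\zeta_\ell)$. The Chebotarev density theorem provides an auxiliary prime $\fq$ modulo which this polynomial stays irreducible, together with an $n$ such that $(\theta_1^n, \theta_2^n) \equiv (-\zeta_\ell, 1) \pmod{\fq}$. Then $X^h - b_n$ is irreducible modulo $\fq$, and hence over $L$. For a general sequence, the minus sign in $-\zeta_\ell$ is replaced by a root of unity of order prime to $\ell$.

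\section{Kummer extensions and orders of reductions}
\label{sec:order}

Both lemmas of this section are standard, and we include their proofs to keep the paper self-contained. We write $\mu_M$ for the group of $M$th roots of unity and $\zeta_M$ for a generator of it.

The first lemma says that Kummer extensions are nearly as large as possible (cf. \cite[Theorem 3.1]{perucca-sgobba}). The middle of the proof is a known short argument for Schinzel's theorem on abelian binomials \cite{schinzel}, which we believe goes back to W\'ojcik and Stevenhagen.

\begin{lemma}
\label{lem:kummer}
Let $L$ be a number field and let $\theta_1, \ldots, \theta_s \in L^\times$ be multiplicatively independent. There is an integer $C \ge 1$ such that, for every $M \ge 1$, the image of
$$\Gal\big(L(\zeta_M, \theta_1^{1/M}, \ldots, \theta_s^{1/M})/L(\zeta_M)\big) \to \mu_M^s, \qquad \tau \mapsto \big(\tau(\theta_i^{1/M})/\theta_i^{1/M}\big)_i$$
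contains the $C$th power of every element of $\mu_M^s$.
\end{lemma}

\begin{proof}
The $\theta_i$ lie in the group $\Gamma$ of elements of $L$ that are units outside some fixed finite set of primes. As $\Gamma$ is finitely generated, there are an integer $D \ge 1$ and homomorphisms $\lambda_i : \Gamma \to \Z$ with $\lambda_i(\theta_j) = D\delta_{ij}$. Let $w$ be the number of roots of unity in $L$ and put $C = wD$. By duality it suffices to show that if the character $(\xi_i) \mapsto \prod \xi_i^{e_i}$ is trivial on the image, then $M \mid Ce_i$ for all $i$.

For such a character, $y = \prod (\theta_i^{1/M})^{e_i}$ lies in $L(\zeta_M)$. Put $\eta = y^M = \prod \theta_i^{e_i}$. The integers $j$ for which $\eta^j$ is an $M$th power in $L$ form a group $g\Z$ with $g \mid M$. Let $\sigma \in \Gal(L(\zeta_M)/L)$, say $\sigma(\zeta_M) = \zeta_M^k$. Any element of this abelian group multiplies $y$ by some $\xi \in \mu_M$, and therefore multiplies both $y^k$ and $\sigma(y)$ by $\xi^k$. Hence $y^k/\sigma(y)$ lies in $L$. Its $M$th power is $\eta^{k-1}$, so $k \equiv 1 \pmod g$. Thus every $\sigma$ fixes $\zeta_g$, and $g \mid w$.

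It follows that $\eta^w = z^M$ for some $z \in L$, and necessarily $z \in \Gamma$. Applying $\lambda_i$ gives $Ce_i = M\lambda_i(z)$.
\end{proof}

The second lemma is the upper bound part of Hooley's argument \cite{hooley}. See \cite{lenstra} for much more general results.

\begin{lemma}
\label{lem:index}
Assume GRH. Let $K$ be a number field and let $\beta \in K^\times$ not be a root of unity. For a prime $\fp$ of $K$ of prime norm $p$ at which $\beta$ is a unit, let $i(\fp)$ be the index in $\F_p^\times$ of the group generated by $\beta \bmod \fp$. For every $\varepsilon > 0$ there is an $h \ge 2$ such that, for all large $x$, at most $\varepsilon x/\log x$ such primes of norm at most $x$ satisfy $i(\fp) \nmid h$.
\end{lemma}

\begin{proof}
Implied constants depend only on $K$ and $\beta$. Take $h = y!$ with $y$ large. If $i(\fp) \nmid h$, then some prime power $t > y$ divides $i(\fp)$. Put $z_1 = \sqrt{x}/\log^3 x$ and $z_2 = \sqrt{x}\log x$.

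Suppose $t \le z_1$. The prime $\fp$ splits completely in $E = K(\zeta_t, \beta^{1/t})$. Under GRH the number of primes of $K$ of norm at most $x$ that split completely in a Galois extension $E$ is
$$\frac{\operatorname{Li}(x)}{[E : K]} + O\left(\sqrt{x}\left(\frac{\log |\operatorname{disc} E|}{[E : K]} + \log x\right)\right),$$
see \cite{lagarias-odlyzko} and \cite[Th\'eor\`eme 4]{serre}. Moreover $\log|\operatorname{disc} E| \ll [E:K]\log(2R[E:K])$, where $R$ is the product of the rational primes below the primes ramified in $E/K$ \cite[Proposition 5]{serre}. In our case $R \ll t$, and $t^2 \ll [E : K] \le t^2$ by Lemma \ref{lem:kummer} and $\varphi(t) \ge t/2$. So each $t$ contributes $O(x/(t^2\log x) + \sqrt{x}\log x)$ primes, and the total is $O(x/(y\log x) + x/\log^2 x)$.

Suppose $z_1 < t \le z_2$. Since $p \equiv 1 \pmod t$, the Brun--Titchmarsh inequality and Mertens' theorem bound the number of such $\fp$ by
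$$\ll \frac{x}{\log x}\sum_{\substack{z_1 < t \le z_2 \\ t \text{ prime power}}} \frac1t \ll \frac{x\log\log x}{\log^2 x}.$$

Suppose $t > z_2$. Then $\beta$ has order less than $\sqrt{x}/\log x$ modulo $\fp$. Writing $\beta = \beta_1/\beta_2$ with $\beta_1, \beta_2$ integers of $K$, we see that $\fp$ divides $\prod_{1 \le k < \sqrt{x}/\log x}(\beta_1^k - \beta_2^k)$. This product is non-zero and its absolute norm is $\exp(O(x/\log^2 x))$, so it has $O(x/\log^2 x)$ prime factors.

Altogether there are $(O(1/y) + o(1))x/\log x$ primes, as required.
\end{proof}

\section{Reduction to power residues}
\label{sec:red}

Let $P$, $(a_n)$ and $S$ be as in Theorem \ref{thm:general}. Let $\alpha_1, \ldots, \alpha_d$ be the roots of $P$ and $F$ its splitting field. There are unique $\gamma_i \in F$ with
$$a_n = \gamma_1\alpha_1^n + \ldots + \gamma_d\alpha_d^n.$$
By uniqueness, $\Gal(F/\Q)$ permutes the $\gamma_i$ in the same way as the $\alpha_i$. Hence $\gamma_i \in \Q(\alpha_i)$, and no $\gamma_i$ is zero.

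Note that a prime $p \nmid P(0)$ which divides some $a_n$ also divides a non-zero term. Indeed, the sequence is purely periodic modulo $p$, say with period $t$. The numbers $\alpha_i^t$ are distinct, so by Vandermonde's determinant the terms $a_{n+jt}$, $0 \le j < d$, are not all zero.

Put $K = \Q(\alpha_d)$ and $\theta_i = \alpha_i/\alpha_d$, and define
\begin{equation}
\label{eq:b}
\beta = \theta_1 \cdots \theta_{d-1}, \qquad b_n = 1 - \frac{a_n}{\gamma_d\alpha_d^n} = -\sum_{i=1}^{d-1} \frac{\gamma_i}{\gamma_d}\theta_i^n.
\end{equation}
Both $\beta$ and $b_n$ lie in $K$.

\begin{lemma}
\label{lem:indep}
The numbers $\theta_1, \ldots, \theta_{d-1}$ are multiplicatively independent. In particular, $\beta$ is not a root of unity.
\end{lemma}

\begin{proof}
A non-trivial relation can be written as $\prod_{i=1}^d \alpha_i^{e_i} = 1$ with $\sum e_i = 0$ and some $e_j \ne 0$. As the Galois group is transitive, it contains an element $\sigma$ which fixes $\alpha_j$ and permutes the other roots cyclically. Multiplying the images of the relation under $1, \sigma, \ldots, \sigma^{d-2}$ gives $\alpha_j^{(d-1)e_j}\prod_{i \ne j}\alpha_i^{-e_j} = 1$. Thus $\alpha_j^{de_j} = (\alpha_1 \cdots \alpha_d)^{e_j}$ is rational. All roots of $P$ then have the same $de_j$th power, contrary to non-degeneracy.
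\end{proof}

The next lemma is J\"arviniemi's norm trick.

\begin{lemma}
\label{lem:norm}
For every large $p \in S$ there is a prime $\fp$ of $K$ of norm $p$ with the following property: if some $b_n$ is congruent to a power of $\beta$ modulo $\fp$, then $p$ divides a non-zero term of $(a_n)$.
\end{lemma}

\begin{proof}
We may assume that the $\alpha_i$, the $\gamma_i$ and the discriminant of $P$ are units above $p$. Choose a prime $\fP$ of $F$ above $p$ whose Frobenius element fixes $\alpha_d$ and permutes the other roots cyclically. The prime $\fp$ of $K$ below $\fP$ has norm $p$. With $T = 1 + p + \ldots + p^{d-2}$ we have $\theta_i^T \equiv \theta_1 \cdots \theta_{d-1} = \beta \pmod{\fP}$ for each $i < d$, and so
$$b_{n + kT} \equiv \beta^k b_n \pmod{\fp}.$$
If $b_n$ is congruent to a power of $\beta$, the right hand side is $1$ modulo $\fp$ for some $k \ge 0$. Then $p \mid a_{n+kT}$ by \eqref{eq:b}.
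\end{proof}

\section{An irreducibility result}
\label{sec:key}

The following lemma is the main step. It does not need GRH.

\begin{lemma}
\label{lem:key}
Let $L$ be a number field, let $\theta_1, \ldots, \theta_s \in L^\times$ be multiplicatively independent, and let $f, g \in L[X_2, \ldots, X_s]$ be non-zero. Put
$$b_n = f(\theta_2^n, \ldots, \theta_s^n) + g(\theta_2^n, \ldots, \theta_s^n)\,\theta_1^n.$$
Then for every $h \ge 2$ there is an $n \ge 1$ such that $X^h - b_n$ is irreducible over $L$.
\end{lemma}

\begin{proof}
Enlarging $L$, we may assume $\zeta_h \in L$. Distinct monomials in the $\theta_i$ have distinct values, so by Vandermonde's determinant $fg$ is non-zero at $(\theta_2^r, \ldots, \theta_s^r)$ for some $r \ge 0$. The sequence $(b_{n+r})$ has the same form as $(b_n)$, so we may assume that $A = f(1, \ldots, 1)$ and $B = g(1, \ldots, 1)$ are non-zero.

\emph{Step 1: an Eisenstein polynomial.} Let $C$ be as in Lemma \ref{lem:kummer}. Choose a prime $\ell \nmid 2hC$, unramified in $L$, above which $A$, $B$ and the $\theta_i$ are units. Let $v$ be a valuation of $\overline{\Q}$ with $v(\ell) = 1$. Every non-zero element of its residue field $\overline{\F}_\ell$ is the reduction of a root of unity of order prime to $\ell$. Hence there is a root of unity $\omega$, of order $m$ prime to $\ell$, with $v(A + B\omega) > 0$. Put
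$$u = A + B\omega\zeta_\ell = (A + B\omega) + B\omega(\zeta_\ell - 1).$$
For $N \ge 1$ write $E_N = L(\zeta_N, \theta_1^{1/N}, \ldots, \theta_s^{1/N})$. The field $E_{Cm}$ contains $A + B\omega$ and is unramified above $\ell$, so $v(A + B\omega) \ge 1$. Since $v(\zeta_\ell - 1) = 1/(\ell - 1) < 1$, we get $v(u) = 1/(\ell-1)$. Thus $u$ is a uniformizer for $v$ in $E_{Cm}(\zeta_\ell)$, and $X^h - u$ is irreducible over this field by Eisenstein's criterion.

Let $M = Cm\ell$. The field $E_M$ arises from $E_{Cm}(\zeta_\ell)$ by adjoining $\ell$th roots, so its relative degree is a power of $\ell$. This is prime to $h$, and therefore $X^h - u$ stays irreducible over $E_M$.

\emph{Step 2: choice of $n$.} As $\omega\zeta_\ell$ is a $C$th power in $\mu_M$, Lemma \ref{lem:kummer} gives $\tau \in \Gal(E_M/L(\zeta_M))$ which multiplies $\theta_1^{1/M}$ by $\omega\zeta_\ell$ and fixes the other $\theta_i^{1/M}$. Note that $\tau$ fixes $u$. By Step 1 we may extend $\tau$ to $E_M(u^{1/h})$ so that $\tau(u^{1/h}) = \zeta_hu^{1/h}$.

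By the Chebotarev density theorem, $\tau$ is the Frobenius element of infinitely many primes $\fq$ of $L(\zeta_M)$ in the abelian extension $E_M(u^{1/h})$. Take one at which $h$, $M$, $u$ and the $\theta_i$ are units and the coefficients of $f$ and $g$ are integral. Its norm $Q$ is $1$ modulo $M$, and we put $n = (Q-1)/M$. Then $\theta_i^n = (\theta_i^{1/M})^{Q-1} \equiv \tau(\theta_i^{1/M})/\theta_i^{1/M}$, that is,
$$\theta_1^n \equiv \omega\zeta_\ell, \qquad \theta_2^n \equiv \ldots \equiv \theta_s^n \equiv 1 \pmod{\fq}.$$
Hence $b_n \equiv u \pmod{\fq}$. The Frobenius element $\tau$ permutes the roots of $X^h - u$ in a single cycle, so this polynomial is irreducible modulo $\fq$. Then so is $X^h - b_n$, which is therefore irreducible over $L$.
\end{proof}

\section{Completing the proof}
\label{sec:conclude}

It remains to turn irreducibility into a statement about almost all primes.

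\begin{lemma}
\label{lem:residue}
Let $K$ be a number field, let $h \ge 2$ and let $b_1, b_2, \ldots \in K$. Suppose that over each finite extension of $K$ at least one of the polynomials $X^h - b_n$ is irreducible. Then for almost all primes $\fp$ of $K$ some $b_n$ is a non-zero $h$th power modulo $\fp$.
\end{lemma}

\begin{proof}
Let $L_0 = K(\zeta_h)$. For $j = 1, \ldots, k$ choose $n_j$ with $X^h - b_{n_j}$ irreducible over $L_{j-1}$, let $y_j$ be a root, and put $L_j = L_{j-1}(y_j)$. Then $L_k/K$ is Galois and $[L_k : L_0] = h^k$. Each element of $\Gal(L_0/K)$ has $h^k$ extensions $\rho$ to $L_k$. These are distinguished by the tuples $(\rho(y_j)/y_j)_j \in \mu_h^k$, so each tuple occurs exactly once. Hence the proportion of elements of $\Gal(L_k/K)$ which fix no $y_j$ is $(1 - 1/h)^k$.

With finitely many exceptions, if a Frobenius element above $\fp$ fixes $y_j$, then $b_{n_j}$ is a non-zero $h$th power modulo $\fp$. By the Chebotarev density theorem, the primes for which the conclusion fails have upper density at most $(1 - 1/h)^k$. Now let $k \to \infty$.
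\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $K$, $\beta$ and $b_n$ be as in Section \ref{sec:red}. Given $\varepsilon > 0$, take $h$ from Lemma \ref{lem:index}. By Lemma \ref{lem:indep}, the sequence \eqref{eq:b} satisfies the hypotheses of Lemma \ref{lem:key} over every number field containing $F$, with
$$f = -\sum_{i=2}^{d-1} \frac{\gamma_i}{\gamma_d}X_i, \qquad g = -\frac{\gamma_1}{\gamma_d}.$$
Here $f \ne 0$ because $d \ge 3$. So Lemma \ref{lem:residue} applies.

Consequently, for all but at most $(\varepsilon + o(1))x/\log x$ of the primes $p \le x$ in $S$, the prime $\fp$ of Lemma \ref{lem:norm} has two properties: $i(\fp) \mid h$, and some $b_n$ is a non-zero $h$th power modulo $\fp$. This $b_n$ is then congruent to a power of $\beta$, so $p$ divides a non-zero term of $(a_n)$. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
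The group $S_d$ has $d \cdot (d-2)!$ elements of cycle type $(1, d-1)$. By the Chebotarev density theorem $S$ has density $1/(d-1)$, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Discussion}
\label{sec:discussion}

In \cite[Section 8]{jarviniemi} the question is raised whether factorization types other than $(1, d-1)$ can be treated. The lemmas above handle every type with two factors. No root of $P$ has to lie in $\F_p$, since Lemma \ref{lem:index} is applied only to a norm.

\begin{theorem}
\label{thm:two}
Under the hypotheses of Theorem \ref{thm:main}, almost all primes modulo which $P$ has exactly two irreducible factors divide a non-zero term of $(a_n)$. Hence the primes dividing a non-zero term have lower density at least
$$\frac1d\left(1 + \frac12 + \ldots + \frac1{d-1}\right).$$
\end{theorem}

\begin{proof}
Keep $F$, $\alpha_i$, $\gamma_i$ and $\theta_i$ as in Section \ref{sec:red}. Fix $\sigma \in S_d$ with exactly two cycles $I$ and $J$, and number the roots so that $|I| \ge 2$, $1 \in I$ and $d \in J$. Let $m$ be the order of $\sigma$, let $K$ now be its fixed field, and write $N = N_{F/K}$. The numbers
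$$U_n = \sum_{i \in I}\gamma_i\alpha_i^n, \qquad V_n = \sum_{j \in J}\gamma_j\alpha_j^n, \qquad \beta = \frac{N(\alpha_1)}{N(\alpha_d)}$$
lie in $K$. As $\beta$ is a monomial in $\theta_1, \ldots, \theta_{d-1}$ in which $\theta_1$ has exponent $m/|I|$, it is not a root of unity by Lemma \ref{lem:indep}.

Let $p$ be a large prime below a prime $\fP$ of $F$ with Frobenius element $\sigma$. The prime $\fp$ of $K$ below $\fP$ has norm $p$. For $T = 1 + p + \ldots + p^{m-1}$ we have $\alpha_i^T \equiv N(\alpha_i) \pmod{\fP}$, and $N(\alpha_i)$ depends only on the cycle containing $i$. Therefore
$$a_{n+kT} \equiv N(\alpha_d)^k(\beta^kU_n + V_n) \pmod{\fp}.$$
By Lemma \ref{lem:index} it suffices to show, for each $h \ge 2$, that for almost all $\fp$ some $-V_n/U_n$ is a non-zero $h$th power modulo $\fp$.

Put $b_n = -U_nV_n^{h-1} \in K$. Since $|I| \ge 2$, the sequence $b_n/\alpha_d^{hn}$ has the form required in Lemma \ref{lem:key}. The factor $\alpha_d^{hn}$ is an $h$th power in $F$, so over every number field containing $F$ some $X^h - b_n$ is irreducible. By Lemma \ref{lem:residue}, for almost all $\fp$ some $b_n$ is a non-zero $h$th power modulo $\fp$. Then so is $V_n^h/b_n = -V_n/U_n$.

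Finally, the proportion of elements of $S_d$ with exactly two cycles is
\[
\frac12\sum_{j=1}^{d-1}\frac{1}{j(d-j)} = \frac1d\sum_{j=1}^{d-1}\frac1j. \qedhere
\]
\end{proof}

For $d = 4$ this gives $11/24$ in place of $1/3$, and for large $d$ it gains a factor of about $\log d$. The method does not reach the other factorization types. If $P$ is irreducible modulo $p$, the norm trick only multiplies $a_n$ by a constant. If $P$ has three or more factors, it leads to a congruence involving powers of at least two independent numbers, about which Lemma \ref{lem:index} says too little. The bound $1 - 1/d!$ suggested in \cite{jarviniemi} would therefore need a further idea.

\end{document}
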